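\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}[1]{\overline{\mathcal R(#1)}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\title[The exact range of conical square function estimates]{The exact range of conical square function estimates for perturbed Hodge-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frey, McIntosh and Portal proved conical square function estimates on the range of $\Gamma$ for perturbed Hodge-Dirac operators $\Gamma+B_1\Gamma^*B_2$, down to one Sobolev exponent below the Hodge exponent. We determine all exponents $p>\frac n{n+1}$ for which these estimates hold. The criterion consists of two bounds on the concentration of local solutions, one involving only $B_1$ and the other only $B_2$. It shows that $B_2$ always allows two Sobolev exponents. It also gives the estimates for every $p\ge1$ for classes of operators where the earlier ranges stop above $1$. For $1<p\le 2$, the estimates are equivalent to a bounded functional calculus on the range of $\Gamma$, and to resolvent bounds on that range, with no loss in $p$.

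\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 47A60, 42B30, 42B37, 35J47
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Axelsson, Keith and McIntosh \cite{AKM} derived the Kato square root estimate, and several related results, from the holomorphic functional calculus in $L^2$ of the operators
$$\Pi_B=\Gamma+B_1\Gamma^*B_2 .$$
Here $\Gamma$ is a nilpotent first order operator with constant coefficients, and $B_1,B_2$ are bounded measurable matrices. In $L^p$, the calculus survives only for certain exponents, which depend on the coefficients; see \cite{Au,HMP}.

Frey, McIntosh and Portal \cite{FMP} approached this problem through the conical square function estimate
\begin{equation}\label{intro}
\|(t,x)\mapsto (t\Pi_B(I+t^2\Pi_B^2)^{-1})^Mu(x)\|_{T^{p,2}}\lesssim\|u\|_{H^p}\qquad\forall u\in\cR\Gamma\cap H^p ,
\end{equation}
where $H^p=L^p$ if $p>1$. Their main result, \cite[Theorem 3.1]{FMP}, gives \eqref{intro} for $p>\max\{1,(p_H)_*\}$. The number $p_H$ is the lower limit for the Hodge decomposition of $L^p$, and $p_*$ is the Sobolev exponent below $p$.

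Auscher and Stahlhut \cite{AS} obtained the corresponding range for operators of the form $DB$, including exponents $p\leq1$. For operators that come from divergence form systems, they went further under a De Giorgi condition. When $\Gamma=\nabla$, \eqref{intro} is an estimate for a second order operator $L$. The best range known to us in that case is $p>\max\{p_-(L)_*,1_*\}$, where $p_-(L)$ is the lower limit for the boundedness of the resolvents of $L$. It is due to Auscher and Egert \cite{AE}, following \cite{Au,HMM}. They determine the exact range for the companion estimate on functions, but give only a sufficient lower bound for the estimate on gradients.

In this paper we find the exact range of \eqref{intro}, for every perturbed Hodge-Dirac operator. We attach exponents $\lambda_1(q)$ and $\lambda_2(q)$ to the two equations
$$\Gamma B_1^*\Gamma^*\phi=0\qquad\text{and}\qquad\Gamma^*B_2^*\Gamma\phi=0 .$$
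They measure how fast the $L^q$ norm of the local $L^2$ averages of $\Gamma^*\phi$, respectively $\Gamma\phi$, can grow as the averaging scale tends to zero. For $1<p\le2$ our criterion reads
$$\eqref{intro}\quad\Longleftrightarrow\quad\lambda_1(p')<1\ \text{ and }\ \lambda_2(p')<2,$$
and there is a version for $\frac n{n+1}<p\le1$.

The criterion improves the known ranges in explicit ways. The Hodge exponent is the maximum of two exponents $p_1$ and $p_2$, determined by $B_1$ and $B_2$ respectively, and we obtain \eqref{intro} for
$$p>\max\{(p_1)_*,(p_2)_{**}\}.$$
We obtain it for all $p\geq1$ on differential forms of every degree in $\R^3$ with real coefficients. The same holds in any dimension, with complex coefficients, if $B_1$ depends on two coordinates and $B_2$ on four. We also give a second order system for which \eqref{intro} holds for all $p\ge1$ although $p_-(L)_*>1$.

The necessity proof gives more than the converse implication. For $p>1$, a resolvent bound on $\cR\Gamma$ already implies \eqref{intro} for the same $p$, and for some smaller ones. It follows that the set of $p\in(1,\infty)$ for which the resolvents of a divergence form system are uniformly bounded in $L^p$ is open. For invertible coefficients, we also show that resolvent bounds on all of $L^p$ force the Hodge decomposition. This answers, for such coefficients, a question raised after \cite[Proposition 4.1]{FMP}.

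The splitting into low and high frequencies, and the treatment of the low frequencies, are taken from \cite{AKM,FMP}. For the high frequencies we use Campanato's comparison method \cite{G}, in the slice norms of \cite{AM}. The link between Morrey estimates for solutions and operator bounds at $p\le1$ goes back to \cite{Au96}, and is developed in \cite{AS,AE}. The link between reverse H\"older inequalities and $L^p$ bounds is due to Shen \cite{Sh}. Openness of the range where adapted and classical Hardy spaces agree can also be obtained from \v Sne\u\i berg's theorem; see \cite{AA,AE}.

Section \ref{sec:prelim} fixes notation and defines $\lambda_1,\lambda_2$. Section \ref{sec:res} states the results and reduces them to three estimates, and Section \ref{sec:cons} contains the applications. The three estimates are proven in Sections \ref{sec:low}, \ref{sec:high} and \ref{sec:nec}. Two local lemmas are proven in the appendix.

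\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Functions are defined on $\R^n$ and take values in $\C^N$. The symbols $\mathcal D,\mathcal R,\mathcal N$ denote domains, ranges and null spaces in $L^2$. We write $H^p$ for the real Hardy space if $p\le1$, and for $L^p$ if $p>1$. We put $1/p_*=1/p+1/n$ and $p_{**}=(p_*)_*$. For $p\in(1_*,2]$, let
$$\hat p=\begin{cases}p'&\text{if }p>1,\\ \infty&\text{if }p\le1,\end{cases}\qquad
\alpha_p=n\Big(\frac1p-1\Big)_+,\qquad
\gamma_p=\frac np-\frac n2=\frac n2-\frac n{\hat p}+\alpha_p .$$
The letter $V$ denotes a ball of radius $r$, and $cV$ is the concentric ball of radius $cr$. The $\rho$-neighbourhood of a set $E$ is $E^\rho$. For kernels, $\varphi_t=t^{-n}\varphi(\cdot/t)$. We put $\cM_{p_0}f=(\cM|f|^{p_0})^{1/p_0}$, where $\cM$ is the Hardy--Littlewood maximal operator.

A family $(U_t)$ has \emph{off-diagonal bounds} if, for every $N'$,
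$$\|\one_EU_t\one_F\|_{2\to2}\lesssim(1+\operatorname{dist}(E,F)/|t|)^{-N'}.$$

\subsection{Local averages and tent spaces}
For $0<q\le\infty$ and $s>0$, set
$$[f]_s(x)=\Big(\frac1{|B(x,s)|}\int_{B(x,s)}|f|^2\Big)^{1/2},\qquad\|f\|_{q,s}=\|[f]_s\|_q .$$
If $Q$ runs over a grid of cubes of side $s$, then
$$\|f\|_{q,s}\approx s^{n/q-n/2}\big\|(\|f\|_{L^2(Q)})_Q\big\|_{\ell^q}.$$
Thus comparable scales give equivalent norms, and $\|\cdot\|_{q,s}$ and $\|\cdot\|_{q',s}$ are dual up to constants for $1\le q\le\infty$. If $(U_t)$ has off-diagonal bounds, then $U_t$ is uniformly bounded for $\|\cdot\|_{q,t}$, $q\ge1$. We have $\|f\|_{2,s}=\|f\|_2$, and $\|f\|_{q,s}\le\|f\|_q$ for $q\ge2$. Moreover
\begin{align}
\|f\|_{\tilde q,s}&\lesssim s^{n/\tilde q-n/q}\|f\|_{q,s}&&(q\le\tilde q),\label{nest}\\
\|f\|_{q,s}&\lesssim(t/s)^{n/2-n/q}\|f\|_{q,t}&&(q\ge2,\ s\le t).\label{scale}
\end{align}
Any set $E$ is covered by balls $V_i$ of radius $\rho$, centred in $E$, whose dilates $cV_i$ have bounded overlap for each fixed $c\geq1$. For $q\ge2$ and $s\le\rho$,
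\begin{equation}\label{cover}
\|\one_Ef\|_{q,s}\lesssim\big\|(\|\one_{V_i}f\|_{q,s})_i\big\|_{\ell^q},\qquad
\big\|(\|\one_{cV_i}f\|_{q,\rho})_i\big\|_{\ell^q}\lesssim\|\one_{E^{c\rho}}f\|_{q,\rho}.
\end{equation}
We refer to the use of \eqref{cover} as \emph{covering}.

For $0<p<\infty$, the tent space norm of $(t,x)\mapsto F_t(x)$ is
$$\|F_t\|_{T^{p,2}}=\Big\|\Big(\int_0^\infty[F_t]_t^2\,\frac{dt}t\Big)^{1/2}\Big\|_p .$$
We use the following classical facts \cite{St,Tr}. For a Schwartz kernel $\Theta$, the $L^p$ norm of the nontangential maximal function of $\Theta_t*u$ is $\lesssim\|u\|_{H^p}$. If $\int\Theta=0$, the same holds for the vertical and conical square functions. If $p_0<\min\{p,2\}$, then $\cM_{p_0}$ is bounded on $L^p(\R^n;L^2(dt/t))$; this is the Fefferman--Stein inequality.

\subsection{Hodge-Dirac operators}
Our assumptions are those of \cite{FMP}. The operator $\Gamma$ has symbol $\hat\Gamma(\xi)=\sum_k\hat\Gamma_k\xi_k$ with $\hat\Gamma(\xi)^2=0$. The symbol of $\Pi=\Gamma+\Gamma^*$ satisfies $|\hat\Pi(\xi)e|\gtrsim|\xi||e|$ for $e$ in its range. The matrices $B_1,B_2\in L^\infty$ are strictly accretive on $\cR{\Gamma^*}$ and $\cR\Gamma$ respectively, and
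$$\mathcal R(B_2B_1\Gamma^*)\subset\mathcal N(\Gamma^*),\qquad\mathcal R(B_1B_2\Gamma)\subset\mathcal N(\Gamma).$$
We call $\Pi_B=\Gamma+B_1\Gamma^*B_2$ a \emph{perturbed Hodge-Dirac operator}, and write
$$R_t=(I+it\Pi_B)^{-1},\qquad P_t=(I+t^2\Pi_B^2)^{-1},\qquad Q_t=t\Pi_BP_t .$$

The nonzero eigenvalues of $\hat\Gamma(\xi)\hat\Gamma(\xi)^*$ are $\gtrsim|\xi|^2$, and this matrix is even in $\xi$. So $\hat\Gamma(\xi)$ has constant rank for $\xi\ne0$, and its Moore--Penrose inverse $\hat\Gamma(\xi)^\dagger$ is smooth and homogeneous of degree $-1$. The same is true for $\Gamma^*$.

We recall the $L^2$ theory of \cite{AKM}. The operator $\Pi_B$ is bisectorial of some angle $\omega<\pi/2$. It has a bounded $H^\infty$ calculus on every larger open bisector $S^o$; we fix one. The resolvents $R_t$ have off-diagonal bounds. The space $\cR{\Pi_B}$ is the topological direct sum of $\cR\Gamma$ and $B_1\cR{\Gamma^*}$, and $P_t$ preserves both summands. The operators
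$$\Pi_B^*=\Gamma^*+B_2^*\Gamma B_1^*\qquad\text{and}\qquad\underline{\Pi_B}=\Gamma^*+B_2\Gamma B_1$$
are again perturbed Hodge-Dirac operators. In particular $B_1^*B_2^*\cR\Gamma\subset\mathcal N(\Gamma)$, and $\|\Gamma^*v\|_2+\|\Gamma B_1^*v\|_2\lesssim\|\Pi_B^*v\|_2$.

We say that $\Pi_B^*v=g$ \emph{in} $V$ if $v,g\in L^2(V)$, the distributions $\Gamma^*v$ and $\Gamma B_1^*v$ are in $L^2_{loc}(V)$, and $\Gamma^*v+B_2^*\Gamma B_1^*v=g$. The same convention applies to $\Pi_B$ and, by iteration, to powers. The commutators of these operators with a cutoff $\eta$ are multiplications by matrices of size $\lesssim|\nabla\eta|$. Applying the last estimate to $\eta v$, we get for each $c>1$
\begin{equation}\label{split}
\|\Gamma^*v\|_{L^2(V)}+\|\Gamma B_1^*v\|_{L^2(V)}\lesssim\|\Pi_B^*v\|_{L^2(cV)}+r^{-1}\|v\|_{L^2(cV)} .
\end{equation}

We also use two facts from \cite[Lemma 2.6, Theorem 2.11, Proposition 3.6, Remark 3.7]{FMP}. The last estimate in (F2) is due to \cite{HNP}.
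\begin{itemize}
\item[(F1)] For $M\in\N$, the operator $Q_t^M$ extends to $L^\infty$. The matrix defined on constant vectors $c$ by $\theta_t(y)c=(Q_t^Mc)(y)$ satisfies $[\theta_t]_t\lesssim1$, and $|\theta_t(y)|^2\frac{dy\,dt}t$ is a Carleson measure.
\item[(F2)] For $2\le p<\infty$, \eqref{intro} holds for all $u\in L^2\cap L^p$. For $1<p\le2$, $M>n/2$, $u\in\cR{\Pi_B}$ and $f\in H^\infty(S^o)$,
$$\|f(\Pi_B)u\|_p\lesssim\|Q_t^Mf(\Pi_B)u\|_{T^{p,2}}\lesssim\|f\|_\infty\|Q_t^Mu\|_{T^{p,2}}.$$
\end{itemize}
The first inequality in the display is proven by duality, so it does not require $f(\Pi_B)u\in L^p$ in advance.

\subsection{Local solutions}
Put
$$(\Lambda_1,A_1)=(\Gamma^*,B_1^*),\qquad(\Lambda_2,A_2)=(\Gamma,B_2^*).$$
By the Lax--Milgram lemma, for $G\in L^2$ there is a unique $E_jG\in\cR{\Lambda_j}$ with
$$\Lambda_j^*A_jE_jG=\Lambda_j^*G,$$
and $E_j$ is bounded on $L^2$. Let $q_j$ be the supremum of those $q\in[2,\infty)$ for which $\|E_jG\|_q\lesssim\|G\|_q$ on $L^2\cap L^q$. Put $p_j=q_j'$.

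Let $(p_H,p^H)$ be the maximal interval around $2$ on which $\Pi_B$ Hodge decomposes $L^p$. By \cite[Proposition 2.16]{FMP} and duality, the decomposition holds at $p$ exactly when the compression of each $A_j$ to the closed range of $\Lambda_j$ in $L^{p'}$ is invertible. These inverses are consistent along the interval \cite[Theorem 8.1]{KMM}. In $L^2$, composing them with the orthogonal projections gives $E_1$ and $E_2$. Hence
$$p_H=\max\{p_1,p_2\}<2 .$$

\begin{Def}
A \emph{$j$-field} in $V$ is a function $z\in\cR{\Lambda_j}$ such that $\Lambda_j^*A_jz=0$ in $V$. For $q\in[2,\infty]$, the exponent $\lambda_j(q)$ is the infimum of those $\lambda\ge0$ for which there is a constant $C$ with
\begin{equation}\label{deflambda}
\|\one_Vz\|_{q,s}\le C(r/s)^\lambda\|\one_{2V}z\|_{q,r}
\end{equation}
for all balls $V$, all $0<s\le r$, and all $j$-fields $z$ in $2V$.
\end{Def}

On $V$, the $j$-fields are the functions $\Lambda_j\phi$ where $\phi\in W^{1,2}(V)$ is a weak solution of $\Lambda_j^*A_j\Lambda_j\phi=0$. By covering, $2V$ may be replaced by $cV$ in the definition, for any $c>1$. Translating and dilating the coefficients changes none of our constants, so we often take $r=1$.

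\begin{Lemma}\label{poincare}
Let $\Lambda\in\{\Gamma,\Gamma^*\}$ and $z\in\cR\Lambda$. For every ball $V$ there is $\phi\in W^{1,2}(V)$ with $\Lambda\phi=z$ in $V$ and
$$r^{-1}\|\phi\|_{L^2(V)}+\|\nabla\phi\|_{L^2(V)}\lesssim\|z\|_{L^2(2V)}.$$
\end{Lemma}

\begin{Lemma}\label{interior}
Let $D\in\{\Pi_B,\Pi_B^*\}$, and let $\pi$ be a monic polynomial of degree $K$. If $\pi(rD)g=0$ in $2V$, then
$$\|(rD)^kg\|_{L^2(V)}\lesssim\|g\|_{L^2(2V)}\qquad(0\le k\le K).$$
\end{Lemma}

Both lemmas are proven in the appendix.

\begin{Prop}\label{lambda}
For $2\le q\le\tilde q\le\infty$,
$$\lambda_j(q)\le\lambda_j(\tilde q)\le\lambda_j(q)+n\Big(\frac1q-\frac1{\tilde q}\Big).$$
If $2\le q<q_j$, then $j$-fields in $2V$ satisfy
\begin{equation}\label{RH}
\|z\|_{L^q(V)}\lesssim r^{n/q-n/2}\|z\|_{L^2(2V)}.
\end{equation}
Consequently $\lambda_j(q)\le n(1/q_j-1/q)_+$ for all $q\in[2,\infty]$.
\end{Prop}

\begin{proof}
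The first assertion follows from H\"older's inequality and \eqref{nest}. The last follows from the first two.

To prove \eqref{RH}, drop the index $j$ and take $r=1$. By covering, we may assume that $z$ is a field in $4V$ with $\|z\|_{L^2(4V)}=1$. Lemma \ref{poincare} gives a potential in $W^{1,2}(2V)$.

Suppose that $z=\Lambda\phi$ in a ball $V_1\subset2V$, with $\|\phi\|_{W^{1,\rho}(V_1)}\lesssim1$ for some $\rho\ge2$. Let $\rho<\sigma\le q$ with $1/\rho-1/\sigma<1/n$, and let $\eta\in C_c^\infty(V_1)$. Let $G$ be the orthogonal projection of $\eta Az$ onto $\cR\Lambda$. Since $\Lambda^*G=[\Lambda^*,\eta]Az$, Mikhlin's theorem bounds $G$ in $W^{1,\rho}$, and hence in $L^\sigma$. Therefore
$$\Lambda(\eta\phi)=E\big(G+A[\Lambda,\eta]\phi\big)$$
is bounded in $L^\sigma$. By Mikhlin's theorem again, the orthogonal projection of $\eta\phi$ onto $\cR{\Lambda^*}$ is bounded in $W^{1,\sigma}$. It is a potential for $z$ on any ball where $\eta=1$. Finitely many such steps give a potential in $W^{1,q}(V)$.
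\end{proof}

\section{Main results}\label{sec:res}

\begin{Theorem}\label{main}
Let $\Pi_B$ be a perturbed Hodge-Dirac operator, $p\in(1_*,2]$, and $M\in\N$ with $M>\gamma_p$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_1(\hat p)+\alpha_p<1$ and $\lambda_2(\hat p)+\alpha_p<2$.
\item[(ii)] $\|Q_t^Mu\|_{T^{p,2}}\lesssim\|u\|_{H^p}$ for all $u\in\cR\Gamma\cap H^p$.
\end{enumerate}
If $p>1$, they are also equivalent to each of the following, required for all $u\in\cR\Gamma\cap L^p$.
\begin{enumerate}
\item[(iii)] $\|f(\Pi_B)u\|_p\lesssim\|f\|_\infty\|u\|_p$ for all $f\in H^\infty(S^o)$.
\item[(iv)] $\sup_{t>0}\|P_tu\|_p\lesssim\|u\|_p$.
\item[(v)] $\sup_{t>0}t^{\gamma_p}\|P_t^Ku\|_2\lesssim\|u\|_p$, for some fixed $K\in\N$.
\end{enumerate}
\end{Theorem}

By (F2), there is no restriction for $p>2$. Applying the theorem to $\underline{\Pi_B}$ gives the exact range for the second estimate of \cite[Theorem 3.1]{FMP}, on $\cR{\Gamma^*}$. One simply exchanges $\lambda_1$ and $\lambda_2$.

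\begin{Cor}\label{range}
The exponents $p\in(1_*,2]$ for which {\rm(i)} holds form an interval $(p_\Gamma,2]$, and
$$1_*\le p_\Gamma\le\max\{(p_1)_*,(p_2)_{**}\}\le(p_H)_* .$$
\end{Cor}

\begin{proof}
By Proposition \ref{lambda}, the function $p\mapsto\lambda_j(\hat p)+\alpha_p$ is continuous and nonincreasing. It is bounded by $n(1/p-1/p_j)_+$.
\end{proof}

For example, if $B_1$ is constant, then $p_1=1$ and the estimate holds for $p>\max\{1_*,(p_H)_{**}\}$. In \cite[Theorem 3.10(2)]{FMP}, the gain of two Sobolev exponents is obtained only for $\Gamma u$ with $u$ in a space $L^2(\R^n;W)$ contained in $B_1\cR{\Gamma^*}$.

The next result shows that the range for the functional calculus on the whole of $L^p$, found in \cite[Corollary 3.5(3)]{FMP}, is exact when the coefficients are invertible. It is proven at the end of Section \ref{sec:nec}.

\begin{Theorem}\label{converse}
Suppose that $B_1$ and $B_2$ are invertible in $L^\infty$, and let $1<p<\infty$. If $\sup_{t\in\R}\|R_tu\|_p\lesssim\|u\|_p$ for all $u\in L^2\cap L^p$, then $p_H<p<p^H$.
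\end{Theorem}

Theorem \ref{main} rests on three estimates. Fix a Schwartz function $\Phi$ whose Fourier transform equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$.

\begin{Theorem}\label{low}
Let $M\in\N$ and $0<p<\infty$. Then
$$\|Q_t^M(\Phi_t*u)\|_{T^{p,2}}\lesssim\|u\|_{H^p}\qquad\forall u\in L^2\cap H^p.$$
\end{Theorem}

\begin{Theorem}\label{high}
Let $p\in(1_*,2]$ satisfy {\rm(i)}, and let $M\in\N$ with $M>\gamma_p$. Then
$$\|Q_t^M(u-\Phi_t*u)\|_{T^{p,2}}\lesssim\|u\|_{H^p}\qquad\forall u\in\cR\Gamma\cap H^p.$$
\end{Theorem}

\begin{Theorem}\label{nec}
Let $p\in(1_*,2)$ and $K\in\N$. Suppose that, for all $u=\Gamma f$ with $f\in C_c^\infty$,
\begin{equation}\label{H1}
\sup_{t>0}t^{\gamma_p}\|P_t^Ku\|_2\lesssim\|u\|_{H^p}.
\end{equation}
If $p\le1$, suppose in addition that
\begin{equation}\label{H2}
\Big(\int_0^\infty t^{2\gamma_p}\|P_t^Ku\|_2^2\,\frac{dt}t\Big)^{1/2}\lesssim\|u\|_{H^p}.
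\end{equation}
Then {\rm(i)} holds.
\end{Theorem}

To assemble these results we need two lemmas. The second is a resolvent version of Nash's argument; compare \cite[Chapter 4]{Au}.

\begin{Lemma}\label{embed}
Let $p\in(1_*,2)$, $K=M>\gamma_p$ and $u\in\cR{\Pi_B}$. Then the left-hand sides of \eqref{H1} and \eqref{H2} are $\lesssim\|Q_t^Mu\|_{T^{p,2}}$.
\end{Lemma}

\begin{proof}
Put $b(s)=s^{\gamma_p}\|Q_s^Mu\|_2$. By \eqref{nest}, $b(s)\lesssim\|Q_s^Mu\|_{p,s}$. As $p<2$, Minkowski's inequality gives $\|b\|_{L^2(ds/s)}\lesssim\|Q_t^Mu\|_{T^{p,2}}$.

Now use the reproducing formula $u=c\int_0^\infty Q_s^{2M}u\,\frac{ds}s$ and the identity $P_tQ_s=\frac stQ_tP_s$. They give
$$t^{\gamma_p}\|P_t^Mu\|_2\lesssim\int_0^\infty(t/s)^{\gamma_p}\min\{1,s/t\}^M\,b(s)\,\frac{ds}s .$$
Since $0<\gamma_p<M$, the kernel belongs to $L^1\cap L^2$ of the multiplicative group. Young's inequality completes the proof.
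\end{proof}

\begin{Lemma}\label{nash}
Let $1<p<\tilde p<2$, and let $X\subset L^2$ be a subspace preserved by every $P_t$. Suppose that
$$\|P_tu\|_p\lesssim\|u\|_p\quad\text{and}\quad\|P_tu\|_2\lesssim t^{-\gamma_{\tilde p}}\|u\|_{\tilde p}\qquad\forall u\in X\cap L^p,\ t>0.$$
Then $\|P_t^nu\|_2\lesssim t^{-\gamma_p}\|u\|_p$ for all $u\in X\cap L^p$.
\end{Lemma}

\begin{proof}
Put $a_k(t)=t^{\gamma_p}\|P_t^ku\|_2$, and define $\vartheta\in(0,1)$ by $\gamma_{\tilde p}=(1-\vartheta)\gamma_p$. The hypotheses and H\"older's inequality give
$$a_{n+1}(s)\lesssim\|u\|_p^{1-\vartheta}a_n(s)^\vartheta .$$
Let $s=\eps t$ with $0<\eps<1$. Then
$$P_t(I-P_s)=\eps^2(I-P_t)P_s,\qquad P_t=(\eps^2I+(1-\eps^2)P_t)P_s .$$
Inserting $I=(I-P_s)^n+P_s\sum_{k<n}(I-P_s)^k$ into $P_t^nu$, we obtain
$$a_n(t)\le C\eps^{2n-\gamma_p}a_n(\eps t)+C_\eps\|u\|_p^{1-\vartheta}a_n(\eps t)^\vartheta .$$
Fix $\eps$ with $C\eps^{2n-\gamma_p}\le\frac12$. The supremum of $a_n$ over $(0,T]$ is finite because $u\in L^2$. It is therefore $\lesssim\|u\|_p$, uniformly in $T$.
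\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All five statements hold if $p=2$, so let $p<2$. Theorems \ref{low} and \ref{high} show that (i) implies (ii). Lemma \ref{embed} and Theorem \ref{nec} show that (ii) implies (i), using (ii) only for $u\in\Gamma C_c^\infty$.

Now let $p>1$. If (i) holds, then (ii) holds with some $M>n/2$, and (F2) gives (iii). Statement (iv) is a special case of (iii).

Assume (iv), and choose $\tilde p\in(\max\{p,2_*\},2)$. Then $\gamma_{\tilde p}<1$, and (i) holds at $\tilde p$ by Corollary \ref{range}. So (ii) holds at $\tilde p$ with $M=1$, and Lemma \ref{embed} gives
\begin{equation}\label{onestep}
\|P_tu\|_2\lesssim t^{-\gamma_{\tilde p}}\|u\|_{\tilde p}\qquad\forall u\in\cR\Gamma\cap L^{\tilde p}.
\end{equation}
Lemma \ref{nash} now gives (v). Finally, (v) implies (i) by Theorem \ref{nec}.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Differential forms}
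Let $\Gamma=d$ act on forms on $\R^3$, and let $\Pi_B=d+B^{-1}d^*B$. Assume that $B\in L^\infty$ is real, pointwise strictly accretive, and preserves degrees. This covers Hodge and Maxwell operators for bounded measurable metrics.

\begin{Cor}
There is $\vartheta>0$, depending only on the ellipticity constants, such that $p_\Gamma\le3/(3+\vartheta)<1$. In particular, \eqref{intro} holds for all $1\le p<\infty$ when $M\ge2$.
\end{Cor}

\begin{proof}
A $2$-field, or $(B^*)^{-1}$ times a $1$-field, is a form $z$ with $dz=0$ and $d^*B^*z=0$ in a ball. These equations hold degree by degree. In degree $0$ the form $z$ is constant, and in degree $3$ the form $B^*z$ is constant.

In degree $1$ we have $z=\nabla\phi$, and in degree $2$ we have $\star B^*z=\nabla\phi$. In both cases $\phi$ solves a real scalar elliptic equation in divergence form. The De Giorgi--Nash theorem and Caccioppoli's inequality give $\lambda_j(\infty)\le1-\vartheta$ for $j=1,2$, with some $\vartheta\in(0,1)$. So (i) holds when $p\le1$ and $\alpha_p<\vartheta$.
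\end{proof}

Meyers \cite{Me} gave real coefficients in the variables $x'=(x_1,x_2)$ that admit the solution $|x'|^{\eps-1}x_1$. Use them, with a dummy third variable, as the degree one part of $B$. Then \eqref{RH} gives $p_H\ge2/(1+\eps)$. Within this class, $(p_H)_*$ can therefore be arbitrarily close to $6/5$.

\subsection{Coefficients depending on few variables}

\begin{Cor}\label{few}
If $B_j$ depends on only $k$ of the $n$ coordinates, then
$$\lambda_j(q)\le k(1/q_j-1/q)_+ .$$
In particular, $p_\Gamma<1$ if $B_1$ depends on at most two coordinates and $B_2$ on at most four.
\end{Cor}

\begin{proof}
Write $x=(x',x'')$ with $x'\in\R^k$ and $B_j=B_j(x')$. Let $z$ be a $j$-field in $2V$, with $r=1$ and $\|z\|_{L^2(2V)}=1$. After mollifying in $x''$, all $x''$-derivatives of $z$ are $j$-fields in a slightly smaller ball. The bounds below do not depend on the mollification.

Testing the equation with $\eta^2\phi$ gives Caccioppoli's inequality: a field is locally controlled in $L^2$ by any $L^2$ potential $\phi$. If $\phi$ is the potential of $z$ from Lemma \ref{poincare}, then $\partial_i\phi$ is a potential of $\partial_iz$. By iteration and covering, each $x''$-derivative of $z$ is bounded in $L^2(\frac74V)$. By \eqref{RH}, it is bounded in $L^\rho(\frac32V)$ for $2\le\rho<q_j$.

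Sobolev's embedding in $x''$ now bounds $Z(x')=\sup_{x''}|\one_Vz(x',x'')|$ in $L^\rho(\R^k)$. For $q\ge\rho$ and $s\le1$, \eqref{nest} in $\R^k$ gives
$$\|\one_Vz\|_{q,s}\lesssim\|Z\|_{q,s}\lesssim s^{k/q-k/\rho}.$$
This proves the first assertion. Since $q_1,q_2>2$, the last hypothesis implies (i) at $p=1$.
\end{proof}

\subsection{Second order elliptic operators}
Let $L=-a\dv A\nabla$ act on $\C^m$-valued functions, where $a$ and $A$ are bounded and pointwise strictly accretive. As in \cite[Section 4.2]{FMP}, take
$$\Gamma=\begin{bmatrix}0&0\\\nabla&0\end{bmatrix},\qquad B_1=\begin{bmatrix}a&0\\0&0\end{bmatrix},\qquad B_2=\begin{bmatrix}0&0\\0&A\end{bmatrix}.$$
Then $\lambda_1=0$, and $\lambda_A:=\lambda_2$ is the exponent for gradients of solutions of $\dv A^*\nabla\phi=0$.

\begin{Cor}\label{second}
{\rm(1)} Let $p\in(1_*,2]$, let $M>\gamma_p$ be odd, and put $\psi(\zeta)=\zeta^{(M+1)/2}(1+\zeta)^{-M}$. The estimate
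$$\|t^{-1}\psi(t^2L)f\|_{T^{p,2}}\lesssim\|\nabla f\|_{H^p}$$
holds for all $f\in W^{1,2}$ with $\nabla f\in H^p$ if and only if $\lambda_A(\hat p)+\alpha_p<2$. If also $p>1$, it implies $\|L^{1/2}f\|_p\lesssim\|\nabla f\|_p$.

{\rm(2)} Let $1<p\le2$. The operators $(I+t^2L)^{-1}$, $t>0$, are uniformly bounded in $L^p$ if and only if $\lambda_A(p')<1$. The set of all $p\in(1,\infty)$ for which they are uniformly bounded is open.
\end{Cor}

\begin{proof}
For (1), note that $Q_t^M(0,\nabla f)=(t^{-1}\psi(t^2L)f,0)$. Apply Theorem \ref{main}, taking the sign function in (iii).

For (2), the restriction of $(I+t^2\underline{\Pi_B}^2)^{-1}$ to $\cR{\Gamma^*}=L^2\oplus\{0\}$ is $a^{-1}(I+t^2L)^{-1}a$. Apply the equivalence of (i) and (iv) to $\underline{\Pi_B}$. Exponents $p>2$ follow by duality, since $L^*$ is similar to $-a^*\dv A^*\nabla$.
\end{proof}

Here is an example for which the range of \cite{Au,HMM,AE} is not optimal. De Giorgi \cite{DG} constructed a real symmetric elliptic system in the variable $x'\in\R^3$ with the weak solution $x'|x'|^{-\beta}$, where $\beta=\frac32(1-17^{-1/2})>1$. Add the Laplacian in $n-3$ further variables, and take $a=I$.

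Testing \eqref{deflambda} on this solution gives $\lambda_A(q)\ge\beta-3/q$. By part (2), $p_-(L)\ge3/(4-\beta)>1$, so $p_-(L)_*>1$ for large $n$. On the other hand, Corollary \ref{few} gives $\lambda_A(\infty)\le3/2$. The estimate in part (1) therefore holds for all $p\in(\frac{2n}{2n+1},2]$.

\subsection{First order systems of the form $DA$}
Let $D$ be a self-adjoint homogeneous first order system with constant coefficients, whose symbol is coercive on its range. Let $A\in L^\infty$ be strictly accretive on $\cR D$. The construction in \cite[Section 4.3]{FMP} gives
$$\Pi_B=\begin{bmatrix}0&ADA\\D&0\end{bmatrix},\qquad\Pi_B^2=\begin{bmatrix}(AD)^2&0\\0&(DA)^2\end{bmatrix}.$$
Both $\lambda_1$ and $\lambda_2$ equal the exponent $\lambda$ of the equation $DA^*D\phi=0$. Take $M$ even in Theorem \ref{main}. For $p\in(1_*,2]$, the conical estimate for $DA$ on $\cR D$, studied in \cite{AS,AA}, then holds if and only if $\lambda(\hat p)+\alpha_p<1$.

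\section{Low frequency estimates: The Carleson measure argument}\label{sec:low}

We prove Theorem \ref{low} by the argument of \cite[Section 5]{FMP}, arranged so that it covers $p\le1$. Put $U_t=\Phi_t*u$, and let $\theta_t$ be as in (F1).

The factorisation theorem of Cohn and Verbitsky \cite{CV} gives $T^{\infty,2}\cdot T^{p,\infty}\subset T^{p,2}$ for $0<p<\infty$. Here $T^{\infty,2}$ is defined by the Carleson condition, and $T^{p,\infty}$ by the nontangential maximal function. Hence
$$\|\theta_tU_t\|_{T^{p,2}}\lesssim\|u\|_{H^p}.$$

Fix $x$, and let $c=U_t(x)$. Then
$$Q_t^MU_t-\theta_tU_t=Q_t^M(U_t-c)-\theta_t(U_t-c).$$
Choose $p_0<\min\{p,2\}$. The Fourier transform of $\nabla U_t$ is supported in $|\xi|\le2/t$. Peetre's maximal inequality \cite[Section 1.3]{Tr} and the mean value inequality give
$$|U_t(y)-c|\lesssim(1+|x-y|/t)^{1+n/p_0}\,\cM_{p_0}(t\nabla U_t)(x).$$
By the off-diagonal bounds for $Q_t^M$, and since $[\theta_t]_t\lesssim1$,
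$$[Q_t^MU_t-\theta_tU_t]_t(x)\lesssim\cM_{p_0}(t\nabla U_t)(x).$$
Now $t\nabla U_t=(\nabla\Phi)_t*u$, and $\nabla\Phi$ has mean zero. The Fefferman--Stein inequality and the vertical square function estimate bound the $T^{p,2}$ norm of the difference by $C\|u\|_{H^p}$. \qed

\section{High frequency estimates}\label{sec:high}

We first extend \eqref{deflambda} to equations with a right-hand side. The right-hand side may grow faster than the solution by one power of the scale.

\begin{Lemma}\label{campanato}
Let $q\in[2,\infty]$ and $\mu>\lambda_j(q)$. Let $z\in\cR{\Lambda_j}$ with $g=\Lambda_j^*A_jz\in L^2$. Suppose that, for some $a,t>0$,
$$\|z\|_{q,t}\le a\qquad\text{and}\qquad t\|g\|_{q,s}\le a(t/s)^{\mu+1}\quad\forall s\in(0,t].$$
Then $\|z\|_{q,s}\lesssim a(t/s)^\mu$ for all $s\in(0,t]$.
\end{Lemma}

\begin{proof}
Fix $\lambda\in(\lambda_j(q),\mu)$ and a ball $V$. Since $g\in\mathcal R(\Lambda_j^*)$, Lemma \ref{poincare} gives $G$ with $\Lambda_j^*G=g$ in $2V$ and $\|G\|_{L^2(2V)}\lesssim r\|g\|_{L^2(4V)}$. Put $z_0=E_j(\one_{2V}G)$. Then $z-z_0$ is a $j$-field in $2V$, and $\|z_0\|_2\lesssim r\|g\|_{L^2(4V)}$.

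Apply \eqref{deflambda} to $z-z_0$ and \eqref{scale} to $z_0$. For $0<\delta<1$ this gives
$$\|\one_Vz\|_{q,\delta r}\le C\delta^{-\lambda}\|\one_{2V}z\|_{q,r}+C_\delta\,r\|\one_{4V}g\|_{q,r}.$$
By covering,
$$\|z\|_{q,\delta r}\le C\delta^{-\lambda}\|z\|_{q,r}+C_\delta\,r\|g\|_{q,r},$$
where $C$ does not depend on $\delta$. Fix $\delta$ with $C\delta^{\mu-\lambda}\le\frac12$. The numbers $x_k=\delta^{k\mu}\|z\|_{q,\delta^kt}$ satisfy $x_{k+1}\le\frac12x_k+C_\delta a$. Hence $x_k\lesssim a$ for all $k$.
\end{proof}

By \eqref{split}, the operators $t\Gamma^*(Q_t^*)^M$ are uniformly bounded and have off-diagonal bounds. Let $T_t$ denote their adjoints. Then $T_tg=Q_t^Mt\Gamma g$ for $g\in\mathcal D(\Gamma)$.

\begin{Prop}\label{single}
Let $q\in[2,\infty]$ and
$$\mu>\max\Big\{\lambda_1(q),\ \lambda_2(q)-1,\ \frac n2-\frac nq+1-M\Big\}.$$
Then $\|T_tg\|_{q',t}\lesssim(t/s)^\mu\|g\|_{q',s}$ for all $g\in L^2$ and $0<s\le t$.
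\end{Prop}

\begin{proof}
Let $h\in L^2$ and $a=\|h\|_{q,t}$. For $0\le k\le M$, put
$$v_k=(t\Pi_B^*)^k(Q_t^*)^Mh=(I-P_t^*)^k(Q_t^*)^{M-k}h .$$
The off-diagonal bounds give $\|v_k\|_{q,t}\lesssim a$. For $1\le k\le M$, define
$$w_k=t\Gamma^*v_{k-1}\quad(k\text{ odd}),\qquad w_k=t\Gamma B_1^*v_{k-1}\quad(k\text{ even}).$$
By \eqref{split} and covering, $\|w_k\|_{q,t}\lesssim a$.

Let $j=1$ for odd $k$, and $j=2$ for even $k$. Then $w_k\in\mathcal R(\Lambda_j)$. Since $\Gamma^*\Gamma^*=0$ and $\Gamma B_1^*B_2^*\Gamma=0$, we have
$$w_{k+1}=t\Lambda_j^*A_jw_k\qquad(1\le k<M).$$
We claim that
$$\|w_k\|_{q,s}\lesssim a(t/s)^{\mu+k-1}\qquad(0<s\le t).$$
For $k=M$ this follows from \eqref{scale}. The choice of $\mu$ ensures that $\mu+k-1>\lambda_j(q)$ for every $k$. So Lemma \ref{campanato} takes us from $k+1$ to $k$.

For $k=1$ the claim reads $\|T_t^*h\|_{q,s}\lesssim(t/s)^\mu\|h\|_{q,t}$, and the result follows by duality.
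\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Corollary \ref{range}, there is $p_0\in(1_*,p)$ that satisfies (i) and $M>\gamma_{p_0}$. Put $q=\hat p_0$, so that $q'=\max\{p_0,1\}$. We can choose $\mu$ in Proposition \ref{single} with
$$\mu+\alpha_{p_0}=1-2\eps\quad\text{for some }\eps>0 .$$
For $0<s\le t$ and $x\in\R^n$, Proposition \ref{single} and \eqref{nest} give
\begin{equation}\label{near}
[T_tg]_t(x)\lesssim t^{-n/q'}\|T_tg\|_{q',t}\lesssim(t/s)^{1-2\eps}\,t^{-n/p_0}\|g\|_{p_0,s}.
\end{equation}

Split $g=\sum_{k\ge0}g_k$. Here $g_0$ is the restriction of $g$ to $B(x,2t)$, and $g_k$ is its restriction to $B(x,2^{k+1}t)\setminus B(x,2^kt)$ for $k\ge1$. The off-diagonal bounds and \eqref{nest} give, for every $N'$,
\begin{equation}\label{far}
[T_tg_k]_t(x)\lesssim2^{-kN'}(t/s)^{\gamma_{p_0}}\,t^{-n/p_0}\|g_k\|_{p_0,s}.
\end{equation}
Also $[g_k]_s\le[g]_s$, and $[g_k]_s$ vanishes outside $B(x,2^{k+2}t)$. Therefore
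$$t^{-n/p_0}\|g_k\|_{p_0,s}\lesssim2^{kn/p_0}\cM_{p_0}([g]_s)(x).$$
Take a weighted geometric mean of \eqref{near}, applied to $g_k$, and \eqref{far}. Choose the weight $\vartheta$ of \eqref{far} so small that the resulting power of $t/s$ is at most $1-\eps$. Then choose $N'$ with $\vartheta N'>n/p_0$. Summing over $k$, we obtain
\begin{equation}\label{pointwise}
[T_tg]_t(x)\lesssim(t/s)^{1-\eps}\cM_{p_0}([g]_s)(x)\qquad(0<s\le t).
\end{equation}

Define a matrix valued Schwartz function $\Theta$, of mean zero, by
$$\hat\Theta(\xi)=(\hat\Phi(\xi)-\hat\Phi(2\xi))\,\hat\Gamma(\xi)^\dagger .$$
For $u\in\cR\Gamma$, the vector $\hat u(\xi)$ lies in the range of $\hat\Gamma(\xi)$ for almost every $\xi$. Thus $(\Phi_s-\Phi_{2s})*u=s\Gamma(\Theta_s*u)$, and
$$Q_t^M(u-\Phi_t*u)=\sum_{k\ge1}2^{-k}\,T_t(\Theta_{2^{-k}t}*u),$$
with convergence in $L^2$ for each $t$.

Apply \eqref{pointwise} with $s=2^{-k}t$, then the Fefferman--Stein inequality, and change variables from $t$ to $s$. The $k$-th term has $T^{p,2}$ norm
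$$\lesssim2^{-k\eps}\|\Theta_s*u\|_{T^{p,2}}\lesssim2^{-k\eps}\|u\|_{H^p}.$$
Summing the $\min\{p,1\}$-th powers completes the proof.
\end{proof}

\section{Necessity of the local conditions}\label{sec:nec}

\subsection{Testing local solutions with resolvents}
The following lemma transfers global resolvent bounds to local solutions. It uses only the $L^2$ theory, so no exponent is lost through localisation.

\begin{Lemma}\label{green}
Let $K\in\N$, and suppose that $(\Pi_B^*)^3v=0$ in $6V$. If $u\in L^2$ vanishes outside $V$, then
$$|\langle v,u\rangle|\lesssim\|v\|_{L^2(6V)}\|P_r^Ku\|_2 .$$
\end{Lemma}

\begin{proof}
Take $r=1$. Put $v_i=(\Pi_B^*)^iv$ and $U=P_1^Ku$, so that $u=(I+\Pi_B^2)^KU$. Let $\eta\in C_c^\infty(3V)$ equal $1$ on $2V$. For $k<2K$,
$$\langle\eta v_i,\Pi_B^{k+1}U\rangle=\langle\eta v_{i+1},\Pi_B^kU\rangle+\langle[\Pi_B^*,\eta]v_i,\Pi_B^kU\rangle .$$
Iterating this identity, we write $\langle v,u\rangle=\langle\eta v,u\rangle$ as a finite combination of terms $\langle\eta v_i,U\rangle$ and $\langle[\Pi_B^*,\eta]v_i,\Pi_B^kU\rangle$.

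Lemma \ref{interior} gives $\|v_i\|_{L^2(3V)}\lesssim\|v\|_{L^2(6V)}$. The commutators are supported in $3V\setminus2V$. Outside $\overline V$ we have $(I+\Pi_B^2)^KU=0$. So Lemma \ref{interior}, applied on balls of radius $\frac12$, gives $\|\Pi_B^kU\|_{L^2(3V\setminus2V)}\lesssim\|U\|_2$.
\end{proof}

We treat the two equations together. Let $\cS(V)$ be the set of $w\in\cR{\Gamma^*}$ such that $z=\Gamma B_1^*w$ belongs to $L^2(V)$ and $\Gamma^*B_2^*z=0$ in $V$. It contains the $1$-fields in $V$.

\begin{Lemma}\label{Sclass}
{\rm(a)} Let $w\in\cS(2V)$, and let $\phi\in L^2(2V)$ satisfy $\Gamma^*\phi=w$ in $2V$. Then $r\|w\|_{L^2(V)}\lesssim\|\phi\|_{L^2(2V)}$.

{\rm(b)} If $w\in\cS(2V)$, then $r\|\Gamma B_1^*w\|_{L^2(V)}\lesssim\|w\|_{L^2(2V)}$.

{\rm(c)} If $w\in\cS(12V)$ and $f\in C_c^\infty(V)$, then
$$|\langle w,f\rangle|\lesssim r\|w\|_{L^2(12V)}\|P_r^K\Gamma f\|_2 .$$
\end{Lemma}

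\begin{proof}
Locally, $z=\Gamma B_1^*w$ agrees with an element $\Gamma(\eta B_1^*w)$ of $\mathcal R(\Gamma)$, so $\Gamma B_1^*B_2^*z=0$. Hence $\Pi_B^*w=B_2^*z$ and $(\Pi_B^*)^2w=0$ in the given ball. Part (b) follows from \eqref{split}, Lemma \ref{interior} and covering.

For (a), put $v=B_2^*E_2(\one_{2V}\phi)$. Then $\Gamma B_1^*v=0$ and $\Gamma^*v=w$ in $2V$. So $\Pi_B^*v=w$ and $(\Pi_B^*)^3v=0$ there. Apply Lemma \ref{interior}.

For (c), make the same construction in $6V$, with $\phi$ given by Lemma \ref{poincare}. Then $\|v\|_2\lesssim r\|w\|_{L^2(12V)}$ and $\langle w,f\rangle=\langle v,\Gamma f\rangle$. Apply Lemma \ref{green}.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}
Write $q=\hat p$ and $\alpha=\alpha_p$. For $0<\delta\le1$, let $m(\delta)$ be the least constant such that
$$\delta^{1-\alpha}\|\one_Vw\|_{q,\delta r}\le m(\delta)\|\one_{2V}w\|_{q,r}$$
for all balls $V$ and all $w\in\cS(2V)$. By \eqref{scale}, $m$ is bounded on every interval $[\delta_0,1]$ with $\delta_0>0$. We show in turn that $m$ is bounded, that it tends to zero, and that it decays like a power.

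Let $V$ have radius $1$, and let $w\in\cS(2V)$ with $\|w\|_{L^2(2V)}=1$. Put $V'=\frac54V$, $V''=\frac32V$ and $s_0=\frac1{100}$. If $E^{2\rho}\subset2V$ and $s\le\rho$, covering gives
\begin{equation}\label{submult}
s^{1-\alpha}\|\one_Ew\|_{q,s}\lesssim m(s/\rho)\,\rho^{1-\alpha}\|\one_{E^{2\rho}}w\|_{q,\rho}.
\end{equation}
Fix a real even $\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and put
$$\beta(\sigma)=\sigma^{1-\alpha}\|\varphi_\sigma*w\|_{L^q(V'')}\qquad(0<\sigma\le s_0).$$

\medskip\noindent\emph{Step 1: reduction to smooth averages.}
We claim that, for $0<s\le s_0$ and $0<\eps\le1$,
\begin{equation}\label{weak}
s^{1-\alpha}\|\one_{V'}w\|_{q,s}\le C\eps\,m(4s)+C\eps^{\alpha-1}\beta(\eps s),
\end{equation}
with $C$ independent of $\eps$ and $s$.

Let $b$ be a ball of radius $s$ centred in $V'$. Lemma \ref{poincare} gives a potential $\phi_0$ of $w$ in $3b$. It also gives a potential $\phi_1$ of $\varphi_{\eps s}*w\in\cR{\Gamma^*}$ in $2b$. Then $\phi=\phi_0-\varphi_{\eps s}*\phi_0+\phi_1$ satisfies $\Gamma^*\phi=w$ in $2b$, and
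$$\|\phi\|_{L^2(2b)}\lesssim\eps s\|\nabla\phi_0\|_{L^2(3b)}+\|\phi_1\|_{L^2(2b)} .$$
Lemma \ref{Sclass}(a) yields
$$\|w\|_{L^2(b)}\lesssim\eps\|w\|_{L^2(6b)}+\|\varphi_{\eps s}*w\|_{L^2(4b)}.$$
By covering,
$$\|\one_{V'}w\|_{q,s}\lesssim\eps\|\one_{V''}w\|_{q,s}+\|\varphi_{\eps s}*w\|_{L^q(V'')}.$$
Now \eqref{submult}, with $E=V''$ and $\rho=\frac14$, gives \eqref{weak}.

\medskip\noindent\emph{Step 2: $m$ is bounded.}
We first show that $\beta\lesssim1$.

Suppose $p>1$. Let $\eta\in C_c^\infty(\frac74V)$ equal $1$ on $\frac{13}8V$. Use a partition of unity subordinate to balls of radius $s_0$, together with Lemma \ref{Sclass}(c) and \eqref{H1}. This gives $|\langle\eta w,f\rangle|\lesssim\|f\|_{W^{1,p}}$ for all $f\in C_c^\infty$. Thus $\eta w=h_0+\sum_i\partial_ih_i$ with $\|h_i\|_q\lesssim1$ for all $i$, and
$$\beta(\sigma)\lesssim\sigma+\sum_{i=1}^n\|(\partial_i\varphi)_\sigma*h_i\|_q\lesssim1 .$$
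The map $h\mapsto(\partial_i\varphi)_\sigma*h$ is bounded from $L^q$ to $L^q(dx\,d\sigma/\sigma)$. Indeed, this holds with exponent $2$ by Plancherel's theorem, and trivially with exponent $\infty$. Since $2<q<\infty$, we also obtain
\begin{equation}\label{cotype}
\int_0^{s_0}\beta(\sigma)^q\,\frac{d\sigma}\sigma\lesssim1 .
\end{equation}

Suppose $p\le1$, so that $q=\infty$. For $x\in V''$ and a unit vector $e$, put $f=\varphi_\sigma(x-\cdot)e$. The function $\Gamma f$ has mean zero, is supported in $B(x,\sigma)$, and has size $\lesssim\sigma^{-n-1}$. Since $p>1_*$, it follows that $\|\Gamma f\|_{H^p}\lesssim\sigma^{\alpha-1}$. Lemma \ref{Sclass}(c) on $B(x,s_0)$ and \eqref{H1} give $\beta(\sigma)\lesssim1$.

In both cases, take $\eps$ small in \eqref{weak}, and then take the supremum over $V$ and $w$. We get $m(s)\le\frac12m(4s)+C$ for $s\le s_0$. Hence $m$ is bounded on $(0,1]$.

\medskip\noindent\emph{Step 3: $m(\delta)\to0$ as $\delta\to0$.}
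Suppose $p>1$, and fix $\eps\in(0,1]$ and $\delta<s_0$. By \eqref{cotype}, there is $s\in[\delta,s_0]$ with $\beta(\eps s)\lesssim(\log(s_0/\delta))^{-1/q}$. This $s$ may depend on $w$. However, \eqref{submult}, \eqref{weak} and Step 2 give
$$\delta\|\one_Vw\|_{q,\delta}\lesssim s\|\one_{V'}w\|_{q,s}\lesssim\eps+\eps^{-1}(\log(s_0/\delta))^{-1/q},$$
and the right-hand side does not depend on $w$. Thus $\limsup_{\delta\to0}m(\delta)\lesssim\eps$ for every $\eps$.

Suppose $p\le1$, and let $x$ and $f$ be as in Step 2. For $\sigma\le\rho\le s_0$, Step 2 and \eqref{submult} give $\|w\|_{L^2(B(x,12\rho))}\lesssim\rho^{n/2+\alpha-1}$. Since $\gamma_p=n/2+\alpha$, Lemma \ref{Sclass}(c) on $B(x,\rho)$ gives
$$|\langle w,f\rangle|\lesssim\rho^{\gamma_p}\|P_\rho^K\Gamma f\|_2 .$$
Square this, integrate over $\rho\in[\sigma,s_0]$ against $d\rho/\rho$, and use \eqref{H2}. The result is $\beta(\sigma)\lesssim(\log(s_0/\sigma))^{-1/2}$. By \eqref{weak}, again $\limsup_{\delta\to0}m(\delta)\lesssim\eps$ for every $\eps$.

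\medskip\noindent\emph{Step 4: conclusion.}
Two applications of \eqref{submult} give
$$m(\delta\delta')\le C\,m(\delta)\,m(4\delta')\qquad(0<\delta\le1,\ 0<\delta'\le\tfrac14).$$
By Step 3, we can fix $\delta'$ with $Cm(4\delta')\le\frac12$. It follows that $m(\delta)\lesssim\delta^\nu$ for some $\nu\in(0,1-\alpha)$. Since $\cS(2V)$ contains the $1$-fields in $2V$, we have
$$\lambda_1(q)\le1-\alpha-\nu .$$

Finally, let $z$ be a $2$-field in $4V$, where $V$ still has radius $1$. Let $\phi$ be its potential in $2V$ from Lemma \ref{poincare}, and put $w=E_1(\one_{2V}\phi)$. Then $\Gamma B_1^*w=z$ in $2V$. So $w\in\cS(2V)$, and $\|w\|_2\lesssim\|z\|_{L^2(4V)}$. For $s\le\frac14$, Lemma \ref{Sclass}(b) on balls of radius $s$, and covering, give
$$s\|\one_{\frac12V}z\|_{q,s}\lesssim\|\one_Vw\|_{q,s}\lesssim s^{\alpha+\nu-1}\|z\|_{L^2(4V)}.$$
Hence $\lambda_2(q)\le2-\alpha-\nu$, and (i) holds. \qed

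\subsection{Proof of Theorem \ref{converse}}
The Hodge interval of $\Pi_B^*$ is dual to that of $\Pi_B$ \cite[Proposition 2.18]{FMP}. So we may assume $p<2$.

Choose $\tilde p\in(\max\{p,p_H,2_*\},2)$. Every $u\in\cR{\Pi_B}\cap L^{\tilde p}$ splits as $u_1+B_1u_2$, where $u_2=E_1^*u\in\cR{\Gamma^*}$ and $u_1\in\cR\Gamma$. Both are controlled by $u$ in $L^{\tilde p}$. Moreover
$$P_tB_1u_2=B_1(I+t^2\underline{\Pi_B}^2)^{-1}u_2 .$$
Applying \eqref{onestep} to $\Pi_B$ and $\underline{\Pi_B}$, we see that it holds on all of $\cR{\Pi_B}\cap L^{\tilde p}$. By hypothesis, $P_t$ and $Q_t$ are uniformly bounded in $L^p$. Lemma \ref{nash}, with $X=\cR{\Pi_B}$, therefore gives
$$\|P_t^nQ_th\|_2\lesssim t^{-\gamma_p}\|h\|_p\qquad\forall h\in L^2\cap L^p.$$

Let $z$ be a $j$-field in $12V$, with $r=1$, and let $\phi$ be its potential in $6V$ from Lemma \ref{poincare}. Put $v=B_2^*E_2(\one_{6V}\phi)$ if $j=1$, and $v=E_1(\one_{6V}\phi)$ if $j=2$. In $6V$, the function $g=\Pi_B^*v$ equals $z$ or $B_2^*z$ respectively. So $|g|\approx|z|$ and $\Pi_B^*g=0$ there.

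Let $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$, let $f\in L^2\cap L^p$, and put $h=\eta R_\eps f\in\mathcal D(\Pi_B)$. Lemma \ref{green}, with $K=n+1$, gives
$$|\langle g,h\rangle|=|\langle v,\Pi_Bh\rangle|\lesssim\|v\|_2\|P_1^nQ_1h\|_2\lesssim\|z\|_{L^2(12V)}\|f\|_p .$$
Letting $\eps\to0$, and then using covering, we obtain \eqref{RH} with $q=p'$. By Gehring's lemma \cite[Chapter V]{G}, \eqref{RH} also holds for some exponent $\tilde q>p'$.

If $G$ vanishes on $4V$, then $E_jG$ is a $j$-field in $2V$. So $E_jG$ satisfies \eqref{RH} with exponent $\tilde q$. By \cite[Theorem 3.1]{Sh}, an $L^2$-bounded operator with this property is bounded on $L^q$ for $2<q<\tilde q$. Thus $q_1,q_2>p'$, which means that $p>p_H$. \qed

\section{Appendix: Two local estimates}

The first proof uses the characteristic polynomial of the symbol, as in \cite{Ra}. For related inequalities without enlargement of the domain, see \cite{AR}.

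\begin{proof}[Proof of Lemma \ref{poincare}]
Take $r=1$. Let $Z$ be the closure in $L^2(2V)$ of the restrictions of elements of $\cR\Lambda$. It suffices to show that $z|_V\in\Lambda W^{1,2}(V)$ for every $z\in Z$. Indeed, the induced map from $Z$ to $W^{1,2}(V)/\ker\Lambda$ then has closed graph, and so is bounded.

Every $z\in Z$ satisfies the compatibility conditions for $\Lambda$ in $2V$. That is, it is annihilated by each constant coefficient operator whose symbol $X$ satisfies $X(\xi)\hat\Lambda(\xi)=0$. Extend $z$ by zero, and write $z=z_1+h$ with $z_1\in\cR\Lambda$ and $\Lambda^*h=0$. By coercivity, $z_1=\Lambda\phi_1$ for some $\phi_1\in W^{1,2}_{loc}$. So $h$ also satisfies the compatibility conditions in $2V$.

The matrix $G(\xi)=\hat\Lambda(\xi)\hat\Lambda(\xi)^*$ has constant rank $k$ for real $\xi\neq0$. Write
$$\det(\tau I-G(\xi))=\tau^{N-k}\pi_\xi(\tau).$$
The coefficients of $\pi_\xi$ are polynomials in $\xi$. The constant term $c(\xi)=\pi_\xi(0)$ is homogeneous and has no real zero other than $0$.

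By the spectral theorem, $\pi_\xi(G(\xi))\hat\Lambda(\xi)=0$. The operator with symbol $\pi_\xi(G(\xi))$ therefore annihilates $h$ in $2V$. Since $\Lambda\Lambda^*h=0$, this says that $c(-i\nabla)h=0$ in $2V$. By ellipticity, $h\in C^\infty(2V)$.

The Ehrenpreis--Malgrange theorem \cite[Section 7.6]{Ho} states that, on a convex open set, a constant coefficient system has a smooth solution whenever its smooth data satisfy the compatibility conditions. Hence $h=\Lambda\phi_2$ with $\phi_2\in C^\infty(2V)$. Then $z=\Lambda(\phi_1+\phi_2)$ in $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interior}]
Take $r=1$. Put $g_k=D^kg$ and
$$N_k=\sup_{1\le\rho<2}(2-\rho)^k\|g_k\|_{L^2(\rho V)}<\infty .$$
Given $\rho$, let $d=(2-\rho)/2$. Choose $\eta\in C_c^\infty((\rho+d)V)$ equal to $1$ on $\rho V$, with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/d$.

Write $J_t=(I+itD)^{-1}$. For $1\le k<K$ we have the identity
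$$\eta g_k=DJ_t(\eta g_{k-1})-J_t[D,\eta]g_{k-1}+itJ_t\big(\eta g_{k+1}+[D,\eta]g_k\big).$$
Take $t=\eps d$ with $0<\eps<1$, and use $\|J_t\|+t\|DJ_t\|\lesssim1$. This gives
$$N_k\le C\eps^{-1}N_{k-1}+C\eps N_{k+1}+C\eps N_k .$$
For small $\eps$, the last term can be absorbed. Induction on $k$ then gives $N_k\le\eps N_{k+1}+C_\eps N_0$ for every $\eps>0$. Hence $N_k\le\eps N_K+C_\eps N_0$ for all $k<K$ and every $\eps>0$.

The equation $\pi(D)g=0$ gives $N_K\lesssim\sum_{k<K}N_k$. Taking $\eps$ small, we conclude that $N_k\lesssim N_0$ for all $k\le K$.
\end{proof}

\end{document}
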